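# A short proof of the Neufeld–Nutz theorem on nonlinear Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neufeld and Nutz showed that the semimartingale laws with differential characteristics in a given set of Lévy triplets form an analytic set that is stable under conditioning and pasting, and hence define a nonlinear Lévy process. We give a short proof from textbook results. Discounting turns the statement "the law $P$ has characteristics $\theta$" into countably many identities between bounded expectations, and the processes $\theta$ can be coded by integer sequences. We also reprove their characterization of the value function by an integro-differential equation, without their small-jump hypothesis.

## 1. The theorem

Let $\Omega$ be the Skorohod space of càdlàg paths in $\mathbb R^d$ starting at $0$. Write $X$ for the canonical process, $(\mathcal F_t)$ for its raw filtration, and $\mathfrak P(\Omega)$ for the Polish space of laws on $\Omega$. Stopping times are finite and refer to $(\mathcal F_t)$.

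Let $\mathbb T$ be the Polish space of Lévy triplets $\vartheta=(b,c,F)$, where $F$ is identified with the finite measure $(1\wedge|z|^2)F(dz)$. Fix a truncation function $h$, that is, a bounded Borel map with $h(z)=z$ near $0$.

A *control* is a predictable $\mathbb T$-valued process $\theta=(b,c,F)$. We say that $\theta$ *drives* $P$ if $X$ is a $P$-semimartingale with characteristics $(b_t\,dt,\ c_t\,dt,\ F_t(dz)\,dt)$. Semimartingales are taken in the usual augmentation, one of the equivalent conventions of [NN17, §2]. Its predictable processes agree $dt\otimes P$-a.e. with predictable processes of the raw filtration [DM, IV.78], so we use only the latter.

For nonempty $\Theta\subseteq\mathbb T$ put
$$\mathfrak P_\Theta=\{P:\ P\text{ is driven by some }\theta\text{ with }\theta\in\Theta\ \ dt\otimes P\text{-a.e.}\},\qquad \mathcal E(\xi)=\sup_{P\in\mathfrak P_\Theta}E^P[\xi].$$
The set $\mathfrak P_\Theta$ contains the law $P_\vartheta$ of the Lévy process with triplet $\vartheta$, for each $\vartheta\in\Theta$. As in [NN17], $E^P[\xi]=E^P[\xi^+]-E^P[\xi^-]$ with $\infty-\infty=-\infty$.

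For a stopping time $\tau$ and $r=\tau(\omega)$, define
$$S_\tau\omega=\omega_{r+\cdot}-\omega_r,\qquad(\omega\otimes_\tau\omega')_t=\omega_{t\wedge r}+\omega'_{(t-r)^+},$$
$$\xi^{\tau,\omega}(\omega')=\xi(\omega\otimes_\tau\omega'),\qquad \mathcal E_\tau(\xi)(\omega)=\mathcal E(\xi^{\tau,\omega}).$$
For an $\mathcal F_\tau$-measurable kernel $\kappa:\Omega\to\mathfrak P(\Omega)$, let $P\otimes_\tau\kappa$ be the law of $\omega\otimes_\tau\omega'$ under $P(d\omega)\kappa(\omega,d\omega')$. Let $P^{\tau,\omega}$ be a regular conditional law of $S_\tau$ given $\mathcal F_\tau$, so that $P=P\otimes_\tau P^{\tau,\cdot}$. A function $\xi$ is *upper semianalytic* (u.s.a.) if all sets $\{\xi>q\}$ are analytic.

**Theorem 1** ([NN17, Theorem 2.1]). *Let $\Theta\ne\emptyset$ be Borel, or merely analytic, and let $\sigma\le\tau$ be stopping times.*

**(i)** *The following hold.*

- **(A1)** *$\mathfrak P_\Theta$ is analytic.*
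- **(A2)** *If $P\in\mathfrak P_\Theta$, then $P^{\tau,\omega}\in\mathfrak P_\Theta$ for $P$-a.e. $\omega$.*
- **(A3)** *If $P\in\mathfrak P_\Theta$ and $\kappa$ is an $\mathcal F_\tau$-measurable kernel with $\kappa\in\mathfrak P_\Theta$ $P$-a.s., then $P\otimes_\tau\kappa\in\mathfrak P_\Theta$.*

**(ii)** *Let $\xi:\Omega\to[-\infty,\infty]$ be u.s.a. Then $\mathcal E_\tau(\xi)$ is u.s.a. and measurable for the universal completion $\mathcal F_\tau^*$. Moreover,*
$$\mathcal E_\sigma(\xi)(\omega)=\mathcal E_\sigma(\mathcal E_\tau(\xi))(\omega)\tag{1}$$
*for every $\omega$, provided no expectation on the left has the form $\infty-\infty$. The inequality $\le$ holds without this proviso.*

**(iii)** *$X$ is a nonlinear Lévy process. That is, for $s_1\le\dots\le s_n\le s\le t$, $Z=(X_{s_1},\dots,X_{s_n})$ and bounded Borel functions $\varphi$,*
$$\mathcal E(\varphi(X_t-X_s))=\mathcal E(\varphi(X_{t-s})),\qquad \mathcal E(\varphi(X_t-X_s,Z))=\mathcal E\big(\mathcal E(\varphi(X_t-X_s,z))|_{z=Z}\big).$$

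The proviso in (ii) is automatic if $\xi$ is bounded above or below. It is not stated in [NN17], but (1) is false without it, even for Wiener measure. Take $d=1$, $\Theta=\{(0,1,0)\}$ and $\xi=e^{X_1^2}(X_2-X_1)$. Then $\mathcal E_1(\xi)\equiv0$, whereas $\mathcal E_0(\xi)=\infty-\infty=-\infty$. Adding constants to $\xi$ shows that no other value for $\infty-\infty$ would help.

## 2. Earlier proofs and what is new

Nonlinear Lévy processes were introduced by Hu and Peng [HP]. The proof of Theorem 1 by Neufeld and Nutz has four parts.

- (A1) comes from the companion paper [NN14]. It constructs characteristics that are measurable in $P$, through measurable versions of Komlós' lemma and of the Doob–Meyer decomposition.
- (A2) is proved by conditioning local martingales and each of the three characteristics separately.
- (A3) uses the Bichteler–Dellacherie theorem, followed by an identification of the characteristics.
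- Part (ii) is quoted from Nutz and van Handel [NvH].

Later work [Ho, CN1, CN2, Cr] extends the construction to other dynamics. Criens [Cr] describes $\mathfrak P_\Theta$, for bounded $\Theta$, by the test processes $e^{iu\cdot X}$, $u\in\mathbb Q^d$, from which we also start. The pasting arguments of [CN1, Cr] still establish the semimartingale property first, and [NN14] remains the source of measurability in recent work such as [HL].

There are also martingale-problem approaches to dynamic programming in which the control is an extra coordinate [ET, FZ]. They do not directly give Theorem 1, because passing to the filtration of $X$ averages the triplet, and $\Theta$ need not be convex. For example, Brownian motion with a drift $\pm1$ chosen by a fair coin has drift $\tanh X_t$ in its own filtration.

Our contribution is a proof based on two elementary lemmas.

1. Discounting at a rate equal to the size of the triplet gives test processes that are bounded uniformly over all times, paths and controls (Lemma 2). Conditioning and pasting then need no localization, even for unbounded $\Theta$.
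2. One Borel family of controls contains a version of every $\Theta$-valued control under every law (Lemma 3). So $\mathfrak P_\Theta$ is the projection of a Borel set, and characteristics never have to be constructed from $P$.

With these, Section 4 replaces both the appeal to [NN14] and Sections 3–4 of [NN17]. For completeness, Section 5 gives the standard deduction of (ii) and (iii), following [NvH, NN17]. Section 6 treats the second main result of [NN17] and is not needed for Theorem 1.

The devices have classical precedents. Discounted martingale problems appear in [EK, §4.3], and conditioning and pasting of martingales in [SV, §§1.2, 6.1]. Lemma 3 is a variant of the universal functions of descriptive set theory.

## 3. The standard facts used

**Galmarino's test** [DM, IV.97–102]. A Borel map $\tau:\Omega\to[0,\infty)$ is a stopping time if and only if $\tau(\omega)=\tau(\omega')$ whenever $\omega=\omega'$ on $[0,\tau(\omega)]$. A Borel map is $\mathcal F_\tau$-measurable if and only if it depends only on the path stopped at $\tau$. A Borel process is predictable if and only if its value at time $t$ depends only on the path on $[0,t)$.

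**Characteristics under one fixed law** [JS, Theorem II.2.42]. For $\vartheta=(b,c,F)$ set
$$\lambda(\vartheta)=|b|+|c|+\int(1\wedge|z|^2)\,F(dz),$$
$$\Psi(\vartheta,u)=iu\cdot b-\tfrac12u\cdot cu+\int\big(e^{iu\cdot z}-1-iu\cdot h(z)\big)F(dz).$$
A control $\theta$ drives $P$ if and only if $\int_0^t\lambda(\theta_s)\,ds<\infty$ a.s. for all $t$ and
$$N^u_t=e^{iu\cdot X_t}-\int_0^te^{iu\cdot X_s}\Psi(\theta_s,u)\,ds$$
is a local martingale for every $u\in\mathbb R^d$.

**Analytic sets** [BS, §§7.6–7.7]. Analytic subsets of Polish spaces are universally measurable. They are stable under countable unions, countable intersections, and Borel images and preimages. Every nonempty analytic set is a Borel image of $[0,1]$. For Polish spaces $U,U'$ we also use the following.

- *Selection* (Jankov–von Neumann, [BS, Proposition 7.49]). If $D\subseteq U\times U'$ is analytic and its projection has full measure for a law $\mu$ on $U$, then there is a Borel map $\alpha:U\to U'$ with $(y,\alpha(y))\in D$ for $\mu$-a.e. $y$.
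- *Integration* [BS, Proposition 7.48]. If $g$ is u.s.a. on $U\times U'$, then $(y,Q)\mapsto\int g(y,\cdot)\,dQ$ is u.s.a. If $g$ is bounded and Borel, this map is Borel, by a monotone class argument.

## 4. Proof of (i)

### A bounded martingale problem

For a control $\theta$ and $u\in\mathbb R^d$, define on every path
$$\Lambda^\theta_t=\int_0^t\lambda(\theta_s)\,ds\in[0,\infty],\qquad Y^{\theta,u}_t=e^{iu\cdot X_t}e^{-\Lambda^\theta_t},$$
$$M^{\theta,u}_t=Y^{\theta,u}_t-1+\int_0^tY^{\theta,u}_s\big(\lambda(\theta_s)-\Psi(\theta_s,u)\big)\,ds,$$
with $e^{-\infty}=0$. For a constant $C$ depending only on $h$ and $d$,
$$|\Psi(\vartheta,u)|\le C(1+|u|^2)\lambda(\vartheta),\qquad\text{and}\qquad\int_0^\infty e^{-\Lambda^\theta_s}\lambda(\theta_s)\,ds\le1.$$
Hence $|M^{\theta,u}_t|\le3+C(1+|u|^2)$ everywhere. By dominated convergence, $M_t^{\theta,u}$ is continuous in $u$.

For each rational $s\ge 0$, fix a countable algebra $\mathcal A_s$ generating $\mathcal F_s$.

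**Lemma 2.** *A control $\theta$ drives $P$ if and only if*
$$P(\Lambda^\theta_t<\infty)=1\quad\text{and}\quad E^P\big[1_A\,(M^{\theta,u}_t-M^{\theta,u}_s)\big]=0\tag{2}$$
*for all rational $0\le s\le t$, all $u\in\mathbb Q^d$ and all $A\in\mathcal A_s$. In that case every $M^{\theta,u}$ is a bounded, a.s. càdlàg martingale.*

*Proof.* Under either condition $\Lambda^\theta$ is a.s. finite and continuous, so $M^{\theta,u}$ is a.s. càdlàg. The second identity in (2) extends to all $u$ by continuity, and to all $A\in\mathcal F_s$ by a monotone class argument. It then extends to all real $s\le t$ and $A\in\mathcal F_{s+}$ by right-continuity. So it says exactly that every $M^{\theta,u}$ is a martingale in the usual augmentation.

If either $M^{\theta,u}$ or $N^u$ is a local martingale, then $e^{iu\cdot X}$ is a semimartingale. Integration by parts gives
$$dM^{\theta,u}=e^{-\Lambda^\theta}dN^u,\qquad dN^u=e^{\Lambda^\theta}dM^{\theta,u},$$
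so both are local martingales. A bounded local martingale is a martingale, and the criterion of Section 3 finishes the proof. ∎

These processes split at a stopping time. Fix $\omega$ and $r=\tau(\omega)$, and define the *shifted control* $\theta'_t(\omega')=\theta_{r+t}(\omega\otimes_\tau\omega')$. Splitting the time integrals at $r$ gives, for all $t$ and $\omega'$,
$$\begin{aligned}\Lambda^\theta_t(\omega\otimes_\tau\omega')&=\Lambda^\theta_{t\wedge r}(\omega)+\Lambda^{\theta'}_{(t-r)^+}(\omega'),\\ M^{\theta,u}_t(\omega\otimes_\tau\omega')&=M^{\theta,u}_{t\wedge r}(\omega)+Y^{\theta,u}_r(\omega)\,M^{\theta',u}_{(t-r)^+}(\omega').\end{aligned}\tag{3}$$

### Coding the controls

**Lemma 3.** *There are $\Theta$-valued controls $\theta^a$, $a\in\mathbb N^{\mathbb N}$, jointly Borel in $(a,t,\omega)$, with the following property. If $P$ is any law and $\theta$ is a control with $\theta\in\Theta$ $dt\otimes P$-a.e., then $\theta=\theta^a$ $dt\otimes P$-a.e. for some $a$.*

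*Proof.* Let $\rho:[0,1]\to\mathbb T$ be Borel with range $\Theta$. The sets $(s,\infty)\times A$, with $s$ rational and $A\in\mathcal A_s$, generate a countable algebra, which generates the predictable $\sigma$-field. List as $f_1,f_2,\dots$ the simple functions over this algebra with values in $\mathbb Q\cap[0,1]$, and put
$$\theta^a=\rho\Big(\limsup_{k\to\infty}f_{a_k}\Big).$$

Given $P$ and $\theta$, let $\mu=e^{-t}dt\otimes P$. Apply selection to $\{(\vartheta,y):\rho(y)=\vartheta\}$ and the law of $\theta$ under $\mu$. This gives a predictable $[0,1]$-valued process $f=\alpha(\theta)$ with $\theta=\rho(f)$ $\mu$-a.e. Some sequence $(f_{a_k})$ converges to $f$ in $L^1(\mu)$ and, after passing to a subsequence, $\mu$-a.e. Then $\theta^a=\theta$ $\mu$-a.e. ∎

### Proof of (A1)

Let
$$\Gamma=\{(P,a):\ \theta^a\text{ drives }P\}.$$
By Fubini's theorem, $\Lambda_t^{\theta^a}(\omega)$ and $M_t^{\theta^a,u}(\omega)$ are Borel in $(a,\omega)$. So (2) consists of countably many Borel conditions on $(P,a)$, and $\Gamma$ is Borel. By Lemma 3, $\mathfrak P_\Theta$ is the projection of $\Gamma$. ∎

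### Proof of (A2)

By Lemma 3, $P$ is driven by a control $\theta$ with all its values in $\Theta$. Take $s,t,u,A$ as in (2). Since $\{S_\tau\in A\}\in\mathcal F_{\tau+s}$, optional sampling and (3) give, for $P$-a.e. $\omega$,
$$0=E^P\big[1_A(S_\tau)(M^{\theta,u}_{\tau+t}-M^{\theta,u}_{\tau+s})\,\big|\,\mathcal F_\tau\big](\omega)=Y^{\theta,u}_\tau(\omega)\,E^{P^{\tau,\omega}}\big[1_A(M^{\theta',u}_t-M^{\theta',u}_s)\big],$$
where $\theta'$ is the shifted control at $\omega$. Since $\Lambda^\theta_{\tau+t}<\infty$ a.s., we also have $Y^{\theta,u}_\tau(\omega)\ne0$ and $P^{\tau,\omega}(\Lambda^{\theta'}_t<\infty)=1$ for a.e. $\omega$.

There are only countably many $(s,t,u,A)$. So, outside one null set, $P^{\tau,\omega}$ and the $\Theta$-valued control $\theta'$ satisfy (2). ∎

### Proof of (A3)

Again let a $\Theta$-valued control $\theta$ drive $P$. Apply selection to $\Gamma$ and the law of $\kappa$ under $P$, and write $\eta^\omega=\theta^{\alpha(\kappa(\omega))}$. Then $\eta^\omega$ drives $\kappa(\omega)$ for $P$-a.e. $\omega$. Define
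$$\bar\theta_t(\omega)=\begin{cases}\theta_t(\omega),&t\le\tau(\omega),\\ \eta^\omega_{t-\tau(\omega)}(S_\tau\omega),&t>\tau(\omega).\end{cases}$$
This process is Borel and $\Theta$-valued. The path on $[0,t)$ determines whether $\tau<t$. If so, it also determines $\tau$, $\kappa$, and $S_\tau\omega$ on $[0,t-\tau)$. Hence $\bar\theta$ is predictable. Its shifted control at $\omega$ equals $\eta^\omega$ at all positive times.

We check (2) for $\bar\theta$ and $\bar P=P\otimes_\tau\kappa$. The first line of (3) gives $\Lambda^{\bar\theta}_t<\infty$ $\bar P$-a.s. For $A\in\mathcal F_s$, and with $r=\tau(\omega)$, the second line gives
$$\begin{aligned}E^{\bar P}\big[1_A(M^{\bar\theta,u}_t-M^{\bar\theta,u}_s)\big]={}&E^P\big[1_A(M^{\theta,u}_{t\wedge\tau}-M^{\theta,u}_{s\wedge\tau})\big]\\&+\int Y^{\theta,u}_r(\omega)\,E^{\kappa(\omega)}\Big[1_A^{\tau,\omega}\big(M^{\eta^\omega,u}_{(t-r)^+}-M^{\eta^\omega,u}_{(s-r)^+}\big)\Big]P(d\omega).\end{aligned}$$
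In the first term we used that the increment vanishes unless $r>s$, in which case $1_A(\omega\otimes_\tau\omega')=1_A(\omega)$. That term is zero by optional stopping. The inner expectation in the second term is a.s. zero, because $1_A^{\tau,\omega}$ is $\mathcal F_{(s-r)^+}$-measurable and $\eta^\omega$ drives $\kappa(\omega)$. So $\bar\theta$ drives $\bar P$. ∎

## 5. Proof of (ii) and (iii)

Write $J(\omega,Q)=E^Q[\xi^{\tau,\omega}]$, $V=\mathcal E_\tau(\xi)$ and $\pi\omega=\omega_{\cdot\wedge\tau(\omega)}$. Both $J$ and $V$ are unchanged when $\omega$ is replaced by $\pi\omega$.

**Measurability.** Concatenation is Borel, so $J$ is u.s.a. The set $\{V>q\}$ is the projection of $\{J>q\}\cap(\Omega\times\mathfrak P_\Theta)$, so $V$ is u.s.a. by (A1). The map $\pi$ is $\mathcal F_\tau$-measurable, hence also measurable for the universal completions. So $V=V\circ\pi$ is $\mathcal F^*_\tau$-measurable.

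**Identity (1) for $\sigma=0$.** Fubini's theorem, applied to $\xi^+$ and $\xi^-$, gives
$$E^{P\otimes_\tau\kappa}[\xi]=\int J(\omega,\kappa(\omega))\,P(d\omega)\tag{4}$$
unless the left side has the form $\infty-\infty$.

Let $P\in\mathfrak P_\Theta$ with $E^P[\xi]>-\infty$. Then (4) applies to $\kappa=P^{\tau,\cdot}$, and (A2) gives $E^P[\xi]\le E^P[V]$. Thus $\mathcal E(\xi)\le\mathcal E(V)$.

Conversely, let $P\in\mathfrak P_\Theta$ with $E^P[V]>-\infty$. Put $V_n=(V\wedge n)-1/n$, so that $V_n<V$ a.s. Let $W$ be a Borel version of $V_n$ under $P\circ\pi^{-1}$. The set
$$\{(\omega,Q):\ Q\in\mathfrak P_\Theta,\ J(\omega,Q)>W(\omega)\}$$
is analytic, and its projection has full $P\circ\pi^{-1}$-measure. Take a selector $\alpha$ and put $\kappa=\alpha\circ\pi$. By (A3), the proviso and (4),
$$\mathcal E(\xi)\ge E^{P\otimes_\tau\kappa}[\xi]\ge E^P[V_n].$$
By monotone convergence $E^P[V_n]\uparrow E^P[V]$. Thus $\mathcal E(\xi)\ge\mathcal E(V)$.

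**General $\sigma$.** Fix $\omega$. By Galmarino's test, $\tau'=\tau^{\sigma,\omega}-\sigma(\omega)$ is a stopping time. Since
$$(\omega\otimes_\sigma\omega')\otimes_\tau\omega''=\omega\otimes_\sigma(\omega'\otimes_{\tau'}\omega''),$$
we have $V^{\sigma,\omega}=\mathcal E_{\tau'}(\xi^{\sigma,\omega})$. Apply the case $\sigma=0$ to $\xi^{\sigma,\omega}$ and $\tau'$.

**Part (iii).** Identity (1) with $\sigma=0$ and $\tau=s$ reads
$$\mathcal E(\varphi(X_t-X_s,Z))=\mathcal E\big(\mathcal E(\varphi(X_{t-s},z))|_{z=Z}\big).$$
When $\varphi$ does not depend on $z$, this is stationarity. Applying stationarity to $\varphi(\cdot,z)$ on the right then gives independence. Theorem 1 is proved. ∎

**Remark.** Theorem 1 needs only analyticity, but the codes also yield the Borel measurability proved in [NN14, Corollary 2.7]. Take $\Theta=\mathbb T$ and let $\rho$ be a Borel isomorphism. Keep only those $(P,a)\in\Gamma$ for which each $a_k$ is the least $n$ with
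$$\big\|f_n-\rho^{-1}(\theta^a)\big\|_{L^1(e^{-t}dt\otimes P)}<2^{-k}.$$
These pairs form a Borel set. Each $P\in\mathfrak P_{\mathbb T}$ has such a code $a(P)$, because summable $L^1$ errors force a.e. convergence. It has only one, because differential characteristics are a.e. unique. By the Lusin–Souslin theorem, an injective Borel map has a Borel image and a Borel inverse [BS, Proposition 7.15]. So $\mathfrak P_{\mathbb T}$ is Borel, and $\theta^{a(P)}_t(\omega)$ is a jointly Borel version of the differential characteristics. Hence $\mathfrak P_\Theta$ is Borel whenever $\Theta$ is.

## 6. The integro-differential equation

For $f\in C_b^2(\mathbb R^d)$ put
$$L_\vartheta f(x)=b\cdot Df(x)+\tfrac12\operatorname{tr}(cD^2f(x))+\int\big(f(x+z)-f(x)-Df(x)\cdot h(z)\big)F(dz),$$
and $Gf=\sup_{\vartheta\in\Theta}L_\vartheta f$. Let $\psi$ be bounded and Lipschitz, and consider
$$\partial_tw=Gw,\qquad w(0,\cdot)=\psi.\tag{5}$$

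As in [NN17], a *viscosity solution* is a bounded continuous function $w$ on $[0,\infty)\times\mathbb R^d$ with $w(0,\cdot)=\psi$ and the following property. If $\varphi\in C_b^{2,3}((0,\infty)\times\mathbb R^d)$ and $\varphi\ge w$, then $\partial_t\varphi\le G\varphi$ wherever $\varphi=w$; and the same holds with both inequalities reversed.

**Theorem 4.** *Let $\Theta$ be as in Theorem 1, and suppose*
$$\sup_\Theta\lambda<\infty,\qquad\lim_{m\to\infty}\sup_\Theta F(|z|>m)=0.\tag{6}$$
*Then $v(t,x)=\mathcal E(\psi(x+X_t))$ is the unique viscosity solution of (5).*

This contains [NN17, Theorem 2.5], which assumes
$$\sup_\Theta\Big(|b|+|c|+\int|z|\wedge|z|^2\,F(dz)\Big)<\infty\quad\text{and}\quad\lim_{\varepsilon\to0}\sup_\Theta\int_{|z|\le\varepsilon}|z|^2F(dz)=0.$$
The first of these conditions implies (6). Existence under $\sup_\Theta\lambda<\infty$ alone, and for more general $\psi$, is known [DKN, Kü]. The uniqueness statements in those papers assume both (6) and the small-jump condition.

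We avoid that condition, and the nonlocal comparison theory of [HP, Ho], by mollifying a solution. Mollification is a familiar tool for convex equations; see Krylov [Kr].

### Existence

By (6), $|L_\vartheta f|\le C\|f\|_{C^2}$ for $\vartheta\in\Theta$. If a $\Theta$-valued control $\theta$ drives $P$, Itô's formula therefore gives
$$E^P[f(x+X_s)]=f(x)+E^P\int_0^sL_{\theta_r}f(x+X_r)\,dr.\tag{7}$$
Taking $x=0$ and $f(y)=|y|^2/(1+|y|^2)$, and using the Cauchy–Schwarz inequality, we get
$$\mathcal E(1\wedge|X_s|)\le C\sqrt s.\tag{8}$$
By (1),
$$v(t,x)=\mathcal E\big(v(t-s,x+X_s)\big),\qquad 0\le s\le t.\tag{9}$$
The function $v(t,\cdot)$ inherits the bound and the Lipschitz constant of $\psi$. So (8) and (9) give $|v(t,x)-v(t-s,x)|\le C\sqrt s$, and $v$ is continuous.

Let $\varphi\in C_b^{2,3}$, $t>0$ and $f=\varphi(t,\cdot)$. Then
$$|L_\vartheta f(x+y)-L_\vartheta f(x)|\le C\|f(\cdot+y)-f\|_{C^2}\le C'(1\wedge|y|).$$
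By (8), the last term of (7) is $E^P\int_0^sL_{\theta_r}f(x)\,dr+O(s^{3/2})$, uniformly in $P$. The supremum of this expectation over $P$ is $s\,Gf(x)$, since constant controls are allowed.

Also $\varphi(t-s,y)=f(y)-s\,\partial_t\varphi(t,y)+O(s^2)$ uniformly in $y$. By (8), $E^P[\partial_t\varphi(t,x+X_s)]\to\partial_t\varphi(t,x)$ as $s\to0$, uniformly in $P$. Hence
$$\mathcal E\big(\varphi(t-s,x+X_s)\big)=\varphi(t,x)+s\,(G\varphi-\partial_t\varphi)(t,x)+o(s).$$
Comparing with (9) at a point of contact gives both viscosity inequalities.

### Uniqueness

**Lemma 5.** *Let $w$ be a viscosity solution, $t_0\ge0$ and $\varphi\in C_b^\infty([t_0,\infty)\times\mathbb R^d)$. If $\partial_t\varphi\ge G\varphi$ and $\varphi(t_0,\cdot)\ge w(t_0,\cdot)$, then $\varphi\ge w$ on $[t_0,\infty)\times\mathbb R^d$. The same holds with these three inequalities reversed.*

*Proof.* Take a smooth $\chi:\mathbb R^d\to[0,1]$ equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. Let $\chi_R=\chi(\cdot/R)$ for $R\ge1$. Splitting the jumps at $|z|=m$ gives $|L_\vartheta\chi_R|\le C_m/R+F(|z|>m)$. So, by (6),
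$$\delta_R:=\sup_{\vartheta\in\Theta}\|L_\vartheta\chi_R\|_\infty\to0\qquad(R\to\infty).$$

Fix $T>t_0$ and $\varepsilon>0$. Put $B=\|w\|_\infty+\|\varphi\|_\infty$ and take $R$ with $B\delta_R<\varepsilon/T^2$. On $[t_0,T)\times\mathbb R^d$, the function
$$\Phi=\varphi+B\chi_R+\frac{\varepsilon}{T-t}$$
satisfies $\partial_t\Phi>G\Phi$. Moreover $w-\Phi<0$ for $t=t_0$, for $|x|\ge2R$, and for $t$ near $T$.

Suppose $w-\Phi$ is positive somewhere. Then it attains its maximum $\gamma$ at a point $(t_1,x_1)$ with $t_0<t_1<T$. Take a smooth cutoff $\zeta(t)\in[0,1]$, compactly supported in $(t_0,T)$ and equal to $1$ near $t_1$. The test function $\zeta(\Phi+\gamma)+(1-\zeta)\|w\|_\infty$ touches $w$ from above at $(t_1,x_1)$. So $\partial_t\Phi\le G\Phi$ there, a contradiction.

Thus $w\le\Phi$. Let $R\to\infty$ and then $\varepsilon\to0$. For the reversed statement, subtract the two penalty terms and use $-\|w\|_\infty$. ∎

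Let $w$ and $\tilde w$ be viscosity solutions. For $\vartheta\in\Theta$ let $K^\vartheta_sf(x)=E^{P_\vartheta}[f(x+X_s)]$. If $f\in C_b^\infty$, then by (7) the function $\varphi(t,\cdot)=K^\vartheta_{t-t_0}f$ is in $C_b^\infty$ and satisfies $\partial_t\varphi=L_\vartheta\varphi\le G\varphi$. If also $f\le w(t_0,\cdot)$, Lemma 5 gives $\varphi\le w$. Since $w(t_0,\cdot)$ is a bounded pointwise limit of such $f$,
$$w(t_0+s,\cdot)\ge K^\vartheta_s\,w(t_0,\cdot)\qquad(t_0,s\ge0,\ \vartheta\in\Theta).\tag{10}$$

For $0<\varepsilon\le1$, let $k_\varepsilon$ be a smooth probability density compactly supported in $(0,\varepsilon)\times\{|y|<\varepsilon\}$, and put
$$w_\varepsilon(t,x)=\int w(t+r,x+y)\,k_\varepsilon(r,y)\,dr\,dy.$$
Then $w_\varepsilon\in C_b^\infty([0,\infty)\times\mathbb R^d)$. Inequality (10) is linear and translation invariant, so $w_\varepsilon$ satisfies it too. Differentiating at $s=0$ gives $\partial_tw_\varepsilon\ge L_\vartheta w_\varepsilon$ for every $\vartheta\in\Theta$, that is, $\partial_tw_\varepsilon\ge Gw_\varepsilon$.

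Finally, (10) with $t_0=0$ and (8) give $w_\varepsilon(0,\cdot)\ge\psi-C\sqrt\varepsilon$. By Lemma 5, $\tilde w\le w_\varepsilon+C\sqrt\varepsilon$. Letting $\varepsilon\to0$ gives $\tilde w\le w$, and by symmetry $\tilde w=w$. Theorem 4 is proved. ∎
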